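\documentclass[prl,10pt,aps,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eF}{\varepsilon_F}
\newcommand{\kF}{k_F}

\begin{document}

\title{Tunneling Friction between Quantum Vortices in a Fermionic Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Barresi \textit{et al.} [Phys. Rev. Lett. {\bf 130}, 043001 (2023)] showed that collisions of vortex dipoles can be inelastic at zero temperature in the Bardeen-Cooper-Schrieffer regime, though not at unitarity. The loss was linked to the acceleration of the cores. We calculate it analytically from the time-dependent Bogoliubov--de Gennes equations, for weak coupling and well separated vortices. The leading fermionic contribution has a different origin: relative motion of two vortices drives quasiparticles from one core into the other. We obtain the resulting friction force and a formula, with no fitted parameter, for the change of dipole size in a head-on collision. The process has a threshold set by the minigap, which suggests why it is absent at unitarity.
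\end{abstract}

\maketitle

\paragraph{Introduction.---}
Ultracold Fermi gases make it possible to create quantum vortices one at a time and to watch them lose energy. In the experiment of Kwon \textit{et al.}~\cite{Kwon}, two vortex dipoles of size $d_i$ meet head-on, exchange partners, and leave with size $d_f<d_i$. The loss grows toward the Bardeen-Cooper-Schrieffer (BCS) side of the crossover, which points to the Andreev states bound in the cores~\cite{CdGM}.

Barresi \textit{et al.}~\cite{Barresi} simulated this collision microscopically. At $T=0$ they found it elastic in the unitary Fermi gas (UFG), and inelastic in the BCS regime close to the annihilation threshold. Thermal effects dominated above about $0.3\,T_c$. They related the zero-temperature loss to the heating of accelerated cores proposed by Silaev~\cite{Silaev}. Later studies measured the thermal mutual friction~\cite{Grani} and found vortex inertia~\cite{Richaud} and core heating in turbulence~\cite{Turb} numerically; see also the review~\cite{Review}. To our knowledge, the zero-temperature loss to the cores has not been derived as a function of $d_i$. Its mechanism is also unsettled: the damping of Ref.~\cite{Silaev} is proportional to the quasiparticle collision rate, and the simulated equations contain no collisions.

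A separate line of work concerns vortices at fixed separation. Mel'nikov, Silaev, and Ryzhov~\cite{MS,MRS} showed that tunneling between cores rebuilds the Andreev spectrum, and described it by Landau-Zener transitions. The same physics appears in the double-core vortex of $^3$He-B~\cite{Double} and in the splitting of Majorana modes, which oscillates with distance~\cite{Cheng}.

This Letter shows that tunneling becomes dissipative when the distance between the vortices changes. The effect is a counterpart of the window friction between colliding nuclei~\cite{Blocki}. For the head-on collision, with $d\equiv d_i$, it gives the asymptotic law
\begin{equation}
\ln\frac{d_i}{d_f}\simeq\frac{9\pi}{8}B^2\Lambda
\left(\frac{\ell}{d}\right)^{4}e^{-2d/\ell}
+\frac{3}{16(\kF d)^4}.
\label{main}
\end{equation}
We set $\hbar=k_B=1$ and the atomic mass to one. Here $\Delta_0$ is the bulk gap, $\ell=\kF/\Delta_0$ is $\pi$ times the coherence length of Ref.~\cite{Barresi}, and $\Lambda=\kF\ell=2\eF/\Delta_0$. The number $B$ is fixed by the static solution for one vortex. The first term is the tunneling loss and the second is sound emission.

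\paragraph{Core states and typical scales.---}
For vortices parallel to $z$, the Bogoliubov--de Gennes (BdG) equations separate in $k_z$. With $k=(\kF^2-k_z^2)^{1/2}$ they read
\begin{equation}
i\partial_t\Psi=
\begin{pmatrix}
-\frac12(\nabla^2+k^2)&\Delta\\
\Delta^*&\frac12(\nabla^2+k^2)
\end{pmatrix}\Psi .
\label{bdg}
\end{equation}
We count every solution, of either sign of energy, as one fermionic mode. This includes spin. Initially the modes have Fermi-Dirac occupations $f$.

We assume $\Lambda\gg1$ and $d\gg\ell$, and take the usual point-vortex regime as the zeroth approximation. Each vortex, of circulation $\kappa=\pi$, then moves with the local superflow. Its core keeps the isolated shape up to corrections of order $\ell^2/d^2$.

Let $|\Delta(r)|$ be the isolated profile, and define
\begin{equation}
K(r)=\frac1k\int_0^r|\Delta|\,dr',\qquad
\mathcal N=2\int_0^\infty e^{-2K}dr .
\end{equation}
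For $|E|\ll\Delta_0$ the bound states are Bessel functions of $kr$ multiplied by $e^{-K}$. They form the ladder~\cite{CdGM,Kopnin}
\begin{equation}
E_m=m\omega,\qquad
\omega=\frac{2}{k\mathcal N}\int_0^\infty\frac{|\Delta|}{r}e^{-2K}dr,
\label{ladder}
\end{equation}
with half-integer $m$. The spacing is smallest at $k_z=0$, where it equals twice the minigap, $\omega_0=2E_{\rm mg}\sim\ell^{-2}$. Unequal spacing is discussed in the Supplemental Material (SM).

At a distance $r_j\gg\ell$ from the moving vortex $j$, such a state takes the form (see SM)
\begin{equation}
\Psi_{jm}=e^{i\tau_3\varphi/2}\,
\frac{e^{-iE_mt-K(r_j)}}{\sqrt{2\pi\mathcal N r_j}}
\sum_{\sigma=\pm}\chi_\sigma e^{i\sigma kr_j+i\alpha_\sigma}.
\label{tail}
\end{equation}
Here $\varphi$ is the phase of $\Delta$, the $\tau_i$ are Pauli matrices, $\chi_\sigma=(1,-i\sigma)^T/\sqrt2$, and the phases $\alpha_\sigma$ vary slowly. The coupling of two cores at distance $D\gg\ell$ will involve the energy
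\begin{align}
V(D)&=\frac{k}{\mathcal N}e^{-2K(D/2)}\simeq A\Delta_0e^{-\Delta_0D/k},
\label{V}\\
A&=\frac{k}{\Delta_0\mathcal N}
\exp\left[\frac2k\int_0^\infty(\Delta_0-|\Delta|)\,dr\right].
\end{align}
One has $A\to1$ for a core much narrower than $\ell$, and $A=2$ for $|\Delta|=\Delta_0\tanh(r/\ell)$ at $k_z=0$. The constant in Eq.~(\ref{main}) is $B=A\Delta_0^2/(\eF\omega_0)$, taken at $k_z=0$.

\paragraph{Friction between moving vortices.---}
Consider neighboring vortices 1 and 2, of any signs, at distance $D(t)$. Let $x$ point from 1 to 2, and let $y$ run along their bisector. Let $\Psi$ be the solution of Eq.~(\ref{bdg}) that starts as $\Psi_{1m}$. Its amplitude in level $m'$ of the other core is $a=\int\Psi_{2m'}^\dagger\Psi\,d^2r$, integrated over the region nearest to vortex 2. Both functions solve Eq.~(\ref{bdg}) in that region. As in Bardeen's theory of tunneling~\cite{Bardeen}, $a$ therefore changes only through the boundary flux,
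\begin{equation}
\dot a=\frac1{2i}\int dy\left(\Psi_{2m'}^\dagger\tau_3\partial_x\Psi
-\partial_x\Psi_{2m'}^\dagger\tau_3\Psi\right).
\label{flux}
\end{equation}
Motion of the bisector would add a term of relative size $1/\kF d$. In the head-on collision it is at rest.

To first order in tunneling, $\Psi=\Psi_{1m}$ on the bisector. Near $y=0$ we have $r_1=r_2\simeq D/2+y^2/D$ and $\partial_xr_1=-\partial_xr_2\simeq1$. Components $\sigma$ of $\Psi_{1m}$ and $\sigma'$ of $\Psi_{2m'}$ thus enter with the factor
\begin{equation}
\tfrac k2(\sigma-\sigma')\chi_{\sigma'}^\dagger\tau_3\chi_\sigma
=\sigma k\,\delta_{\sigma',-\sigma}.
\end{equation}
The two envelopes give $e^{-2K(D/2)}/(\pi\mathcal ND)$. The remaining integral is
\begin{equation}
\int dy\,e^{i\sigma k(D+2y^2/D)}
=\sqrt{\frac{\pi D}{2k}}\;e^{i\sigma(kD+\pi/4)}.
\end{equation}
Multiplying the three factors, we find
\begin{equation}
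\dot a=J\sum_\sigma e^{i(E_{m'}-E_m)t+i\sigma kD(t)+i\beta_\sigma},
\quad J=\frac{V}{\sqrt{2\pi kD}},
\label{adot}
\end{equation}
with slowly varying $\beta_\sigma$.

For constant $D$, Eq.~(\ref{adot}) describes the known oscillating hybridization, and no energy is absorbed. For changing $D$, the phase $kD(t)$ acts as a drive of frequency
\begin{equation}
\Omega=k|\dot D| .
\end{equation}
This exceeds the frequency $d^{-2}$ of the vortex motion by a factor of order $\kF d$. Slow motion can therefore bridge the minigap.

A transition occurs when $\Omega=|E_{m'}-E_m|$. By stationary phase, its probability is
\begin{equation}
P=\frac{2\pi J^2}{k|\ddot D|}.
\label{P}
\end{equation}
It moves the occupation $P(f_m-f_{m'})$ between the two levels. The lower level can lie in either core, which gives a factor of two. The absorbed power per unit length is then
\begin{equation}
\dot Q=\int\frac{dk_z}{2\pi}\,4\pi J^2\Omega
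\sum_{m,m'}(f_m-f_{m'})\,\delta(E_{m'}-E_m-\Omega).
\label{power}
\end{equation}
At $T=0$ each event leaves one quasiparticle in each core.

For the ladder~(\ref{ladder}), $\sum_m(f_m-f_{m+s})=s$, so the double sum equals $\sum_{s\ge1}s\,\delta(s\omega-\Omega)$. If $\Omega$ sweeps through many resonances, this may be replaced by $\Omega/\omega^2$. We obtain $\dot Q=\gamma\dot D^2$ with
\begin{equation}
\gamma=\int\frac{dk_z}{2\pi^2}\,k^2w,\qquad
w=\frac{2\pi V^2}{\omega^2kD}.
\label{gamma}
\end{equation}
Each event also carries momentum $k$ along the line joining the cores. The vortices thus feel equal and opposite central forces of size $\gamma|\dot D|$, which oppose the change of $D$. No normal component is involved, and rigid translation or rotation of the pair is not damped.

The integral is dominated by small $k_z$, where $w\simeq w_0\exp(-Dk_z^2/\ell\kF^2)$. With the density $n=\kF^3/3\pi^2$,
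\begin{equation}
\gamma\simeq\frac32\,n\,w_0\sqrt{\frac{\pi\ell}{D}},\qquad
w_0=\frac\pi2B^2\Lambda\frac{\ell}{D}e^{-2D/\ell}.
\label{gamma0}
\end{equation}

\paragraph{Collision of vortex dipoles.---}
Place four vortices of alternating sign at $(\pm X/2,\pm Y/2)$. The point-vortex equations are
\begin{equation}
\dot X=-\frac{X^2}{Y(X^2+Y^2)},\qquad
\dot Y=\frac{Y^2}{X(X^2+Y^2)} .
\end{equation}
They have the classical integral $X^{-2}+Y^{-2}=d^{-2}$~\cite{Lamb}. Hence $\dot X=-d^2/Y^3$ and $\dot Y=d^2/X^3$, and $XY=(t^2+4d^4)^{1/2}$. The distance $D=Y$ between initial partners grows from $d$ to infinity, with
\begin{equation}
\dot D=\frac1d\left(1-\frac{d^2}{D^2}\right)^{3/2},\quad
\ddot D=\frac{3}{D^3}\left(1-\frac{d^2}{D^2}\right)^{2}.
\label{traj}
\end{equation}
The final partners follow the time-reversed history, so four pairs contribute equally. The diagonal pairs stay at least $2d$ apart and are negligible. Two distant dipoles have flow energy $\pi n\ln d+{\rm const}$ per unit length. Energy conservation therefore gives $\ln(d_i/d_f)=Q/\pi n$, where $Q$ is the total loss.

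By Eq.~(\ref{traj}), the resonance $\Omega=s\omega$ is crossed once, at
\begin{equation}
D_s=\frac{d}{\sqrt{1-\zeta_s^2}},\qquad
\zeta_s=\left(\frac{s\omega d}{k}\right)^{1/3},
\end{equation}
provided $\zeta_s<1$. Equation~(\ref{P}) becomes
\begin{equation}
P_s=\frac{A^2}{3\zeta_s^4}\left(\frac{\Delta_0D_s}{k}\right)^2
e^{-2\Delta_0D_s/k}.
\label{Ps}
\end{equation}
Each of the four pairs has $2s$ transitions of energy $s\omega$. The tunneling loss is thus
\begin{equation}
\left.\ln\frac{d_i}{d_f}\right|_{\rm tun}
=\frac{12}{\kF^3}\int dk_z\sum_{s:\,\zeta_s<1}s^2\omega P_s .
\label{sum}
\end{equation}
The sum is empty unless
\begin{equation}
\kF d<\eF/E_{\rm mg}.
\label{threshold}
\end{equation}

Far below this threshold many resonances contribute, and $Q=4\int_d^\infty\gamma\dot D\,dD$. The factor $e^{-2D/\ell}$ restricts $u=D-d$ to values of order $\ell$, so
\begin{equation}
Q\simeq\frac{4\gamma(d)}{d}\int_0^\infty\!\Big(\frac{2u}{d}\Big)^{3/2}e^{-2u/\ell}du
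=\frac{3\sqrt\pi}{2}\gamma(d)\Big(\frac\ell d\Big)^{5/2}.
\label{laplace}
\end{equation}
With Eq.~(\ref{gamma0}) this gives $Q/\pi n=\frac94w_0(d)(\ell/d)^3$, the first term of Eq.~(\ref{main}). Its relative corrections are controlled by (see SM)
\begin{equation}
\ell/d,\qquad \Lambda^{-1}(d/\ell)^{5/2},\qquad w_0\,(d/\ell)^{5/2}.
\label{errors}
\end{equation}
All three vanish when $\Lambda\to\infty$ with $d/(\ell\ln\Lambda)$ fixed and larger than $1/2$.

Two other channels are treated in the SM. Sound emission gives the second term of Eq.~(\ref{main}). It equals the first when $e^{2d/\ell}=6\pi B^2\Lambda^5$. Acceleration and strain, acting on each core separately, give a loss of order $e^{-4\omega_0d^2}$. This is Gaussian in $d/\ell$ and negligible in the above limit. Tunneling therefore dominates the zero-temperature loss throughout the range
\begin{equation}
\tfrac12\ln\Lambda<d/\ell<\tfrac52\ln\Lambda .
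\end{equation}

At the lower end of this range $w_0$ reaches unity. The SM extends the result to that case under one further assumption, that successive tunneling events add incoherently. The factor $w_0$ in the loss is then replaced by $\sum_{p\ge1}w_0^p/(p!\,p^3)$, a change of 7\% at $w_0=1$.

\paragraph{Comparison with simulations and conclusions.---}
The BCS runs of Ref.~\cite{Barresi} have $a_s\kF=-1$, so $\Delta_0\approx0.225\,\eF$ and $\Lambda\approx9$. At this coupling only a few resonances are open and $\ell/d$ is not small. Equation~(\ref{main}) then overestimates the loss, and even Eq.~(\ref{sum}) gives only its order of magnitude. We restrict the comparison to trends.

With $E_{\rm mg}\approx\Delta_0^2/2\eF$~\cite{Barresi}, condition~(\ref{threshold}) reads $\kF d\lesssim40$. For $A=1$ and $k_z=0$, Eq.~(\ref{Ps}) gives $P_1\approx0.007$, $0.08$, and $0.24$ at $\kF d=20$, $14$, and $10$. Only the smallest dipoles lose appreciable energy, and they leave with excited cores, as in the simulations. Extrapolated to the UFG, where $\Delta_0\approx0.5\,\eF$, the condition becomes $\kF d\lesssim8$. The channel is then closed until the dipole size is comparable to the core diameter, in line with the elastic collisions found there.

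Thermal friction from bulk quasiparticles carries the factor $e^{-\Delta_0/T}$. Comparing exponents, we estimate that it takes over above $T\sim\Delta_0\ell/2d$. For $d=(2\text{--}3)\ell$ this is $(0.3\text{--}0.4)\,T_c$, close to the crossover seen in Ref.~\cite{Barresi}.

The dipoles of Ref.~\cite{Kwon} survive the collision at unitarity only for $\kF d\gtrsim16$, beyond our threshold. Collisionless tunneling in a uniform gas therefore does not explain the excess dissipation measured there, and that question remains open.

In summary, the core states of a weakly coupled Fermi superfluid produce a friction between pairs of vortices, Eq.~(\ref{gamma0}), which persists at $T=0$ without quasiparticle collisions. It can be added directly to point-vortex models. The mechanism can be tested with existing codes: in each $k_z$ sector, the energy should be deposited in steps at the separations $D_s$.

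\begin{center}
{\bf Supplemental Material for:}\\
{\bf ``Tunneling Friction between Quantum Vortices in a Fermionic Superfluid''}
\end{center}

{\small We derive the tail of a moving core state, estimate the neglected terms, evaluate the competing channels, and treat finite tunneling probability.}

\section{Tail of a moving core state}

Write $\Psi=e^{i\tau_3\varphi/2}\psi$ and $\bm v_s=\nabla\varphi/2$. The Hamiltonian acting on $\psi$ is
\begin{equation}
\tfrac12\tau_3\left(\bm p^2-k^2+v_s^2+\dot\varphi\right)
+\tfrac12\{\bm p,\bm v_s\}+|\Delta|\tau_1 .
\end{equation}
Use polar coordinates $(r,\vartheta)$ about the moving center $\bm R(t)$ of a vortex of sign $q$. Substitute
\begin{equation}
\psi=r^{-1/2}e^{-iEt+i\sigma kr+i\mu\vartheta}g(r),\qquad |\mu|=|m|.
\end{equation}
To leading order in $1/\Lambda$,
\begin{equation}
\left(-i\sigma k\tau_3\partial_r+|\Delta|\tau_1+U\tau_3\right)g=\epsilon g,
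\end{equation}
where
\begin{align}
\epsilon&=E-\frac{q\mu}{2r^2}+\sigma k\,\hat{\bm r}\cdot(\dot{\bm R}-\bm v_s),\\
U&=\frac{\mu^2-1/4}{2r^2}+\frac{v_s^2+\dot\varphi}{2}.
\end{align}
The term $U$ is removed by the scalar phase $\exp(-i\sigma\int U\,dr/k)$.

For $\epsilon=0$, the decaying solution is $g=e^{-K}\chi$ with $(i\sigma\tau_3+\tau_1)\chi=0$. This means $\tau_2\chi=-\sigma\chi$, so $\chi=\chi_\sigma$. The Bessel functions in the core contain the two values of $\sigma$ with equal weight. Since $\chi_+^\dagger\chi_-=0$, normalization gives the prefactor of Eq.~(\ref{tail}).

The levels that take part have $|E|\le\Omega$, and all velocities in the region between the cores are of order $1/d$ along the line joining them. On that line, therefore, $|\epsilon|\lesssim\kF/d=\Delta_0\ell/d$. The spinor changes by $O(\ell/d)$, and the decay rate becomes $(|\Delta|^2-\epsilon^2)^{1/2}/k$. Over a distance $D\sim d$ the exponent changes by $O(\ell/d)$. The $O(\ell^2/d^2)$ change of $|\Delta|$ due to the other vortices has an effect of the same order. Thus $J$ has relative error $O(\ell/d)$.

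\section{Estimation of neglected terms}

\textit{Slow phases.} The phases $\beta_\sigma$ matter only if $\dot\beta_\sigma$ competes with $\Omega$. The relevant levels have $|m|\lesssim\Omega/\omega$, so their impact parameters obey $|m|/k\lesssim\ell^2/d$. There are four contributions.
\begin{enumerate}
\item The line joining two vortices turns at a rate of at most $d^{-2}$. The phase $\mu\vartheta$ then gives $\dot\beta\lesssim\Omega\ell^2/d^2$.
\item The centrifugal phase $\mu^2/2kr$ gives $\dot\beta\sim\Omega(m/kD)^2\lesssim\Omega\ell^4/d^4$.
\item The rest of $U$ adds a time-dependent phase of at most order $1/\Lambda$.
\item An external strain rate $S$ deforms the core by a relative amount $\ell^2S$. This shifts the orbits by $\ell^3S$ and the phase by $k\ell^3S$. In the collision, $S\sim D^{-2}$ from the partner and $S\sim d/X^3$ from the other dipole. Both obey $|\dot S|\lesssim|\dot D|/d^3$, so $\dot\beta\lesssim\Omega\ell^3/d^3$.
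\end{enumerate}

\textit{Time scales.} The integral~(\ref{laplace}) is accumulated while $\dot D\sim d^{-1}(\ell/d)^{3/2}$, during a time $t_c\sim\ell/\dot D$. Hence
\begin{equation}
k\ddot Dt_c^2\sim\Lambda,\quad
\omega_0t_c\sim(d/\ell)^{5/2},\quad
\Omega/\omega_0\sim\Lambda(\ell/d)^{5/2}.
\end{equation}
The first relation justifies the stationary phase in Eq.~(\ref{P}). The third counts the resonances, and its inverse controls the replacement of their sum by an integral. The total probability of leaving a given level is $\sum_sP_s\sim w_0\omega_0t_c$, which controls first-order perturbation theory. These are the last two parameters in Eq.~(\ref{errors}).

\textit{Self-consistency.} Tunneling changes the anomalous density by terms proportional to $|a|^2$ and to $a\,\Psi_2\Psi_1^\dagger$. Both are of order $e^{-2D/\ell}$ everywhere. The induced change of $\Delta$, including the deflection of the trajectories, therefore affects the absorbed energy only at order $e^{-4D/\ell}$.

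\textit{Unequal spacing.} At low temperature the self-consistent core steepens near its axis~\cite{KP}, and the level spacing acquires a weak dependence on energy, $\omega(E)$. Equations~(\ref{adot})--(\ref{power}) do not use equal spacing and remain valid. In Eq.~(\ref{gamma}) one replaces
\begin{equation}
\frac1{\omega^2}\to\frac1\Omega\int dE\,
\frac{f(E)-f(E+\Omega)}{\omega(E)\,\omega(E+\Omega)} .
\end{equation}
If $\omega(E)$ varies logarithmically, Eq.~(\ref{main}) holds to logarithmic accuracy with $\omega_0$ taken at $E\sim\Omega$.

\section{Sound and single-core excitation}

The sound term follows from the standard theory of vortex sound~\cite{Sound}; its $d^{-4}$ scaling was noted in Ref.~\cite{Kwon}. The total circulation and impulse vanish, so the flow potential at $r\gg d$ is
\begin{equation}
-\frac{{\rm Im}\,(Ze^{-2i\vartheta})}{4\pi r^2},\qquad
Z=\sum_j\kappa_j(x_j+iy_j)^2=2i\kappa XY .
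\end{equation}
Let $c$ be the speed of sound. For a component of frequency $\nu>0$, matching to an outgoing wave replaces $r^{-2}$ by $(i\pi\nu^2/4c^2)H_2^{(1)}(\nu r/c)$. The radiated power is $n|\nu|^5|Z|^2/128c^4$, and the same holds for $\nu<0$. In terms of the Fourier transform $\tilde Z$,
\begin{equation}
Q_{\rm s}=\frac{n}{128c^4}\int\frac{d\nu}{2\pi}|\nu|^5|\tilde Z(\nu)|^2 .
\end{equation}
Here $XY=(t^2+t_*^2)^{1/2}$ with $t_*=2d^2$. This gives $\nu^2|\tilde Z|=4\kappa t_*|\nu|K_1(|\nu|t_*)$, where $K_1$ is the modified Bessel function. Using $\int_0^\infty x^3K_1^2\,dx=2/3$, we find
\begin{equation}
\frac{Q_{\rm s}}{\pi n}=\frac{1}{48c^4d^4}.
\end{equation}
For $c=\kF/\sqrt3$ this is the second term of Eq.~(\ref{main}).

To estimate the excitation of a single core, describe its ladder by the direction $\theta$ of the quasiparticle momentum~\cite{Stone,Kopnin}. The Hamiltonian is $-i\omega\partial_\theta+h(\theta,t)$, where $h=\sum_ph_p(t)e^{ip\theta}$ represents acceleration and strain. For any strength of $h$, the evolution multiplies each free solution by $e^{-i\Phi}$, with
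\begin{equation}
\Phi=\int_{-\infty}^t h\big(\theta-\omega(t-t'),t'\big)\,dt' .
\end{equation}
The filled ladder gains the energy
\begin{equation}
\frac{\omega}{4\pi}\int(\partial_\theta\Phi)^2d\theta
=\omega\sum_{p\ge1}p^2|\tilde h_p(p\omega)|^2 .
\end{equation}
The $h_p$ are smooth functions of the vortex positions and contain no phase $kD$. The positions satisfy $X^2=XY(XY-t)/2d^2$ and $Y^2=XY(XY+t)/2d^2$, so they are analytic and nonzero for $|{\rm Im}\,t|<t_*$. To exponential accuracy the loss is then $e^{-2\omega_0t_*}=e^{-4\omega_0d^2}$.

Self-consistency may shift the internal modes of the core and so change the constant in this exponent. We assume that their frequencies remain of order $\ell^{-2}$, as found for the mode observed in Ref.~\cite{Richaud}. The channel is then negligible.

\section{Finite tunneling probability}

This section neglects interference between successive tunneling events. The approximation is motivated by the phase $kD$, which changes by $\pi\Omega/\omega\gg1$ between events and varies rapidly with $k_z$. We have not proved it exact, and Eqs.~(\ref{main}) and~(\ref{sum}) do not depend on it.

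The momentum of a core quasiparticle precesses at the rate $\omega$. Twice per turn it lies along the line joining the vortices, with $p_x=\sigma k$. At these two contacts the branches of the two cores cross in the plane of $\theta$ and angular momentum~\cite{MS,MRS}. Their coupling is $V$, and their Poisson bracket has magnitude $\omega^2kD$. The Landau-Zener transfer probability is therefore $W=1-e^{-w}$, with $w$ from Eq.~(\ref{gamma}).

By Eq.~(\ref{adot}), a transfer from core 1 to core 2 changes the energy, measured in the frame of the host core, by $-\sigma k\dot D$. Let $\eta_\sigma=\int(f_1-f_2)\,dE$ be the difference of the distributions arriving at contact $\sigma$. Each energy interval carries the flux $dE/2\pi$, so the net current from 1 to 2 is
\begin{equation}
I_\sigma=\frac{W}{2\pi}\left(\eta_\sigma-\sigma k\dot D\right).
\end{equation}
What leaves one contact arrives at the other half a turn later, which gives $\eta_{-\sigma}=\eta_\sigma-4\pi I_\sigma$. For $e^w\ll\omega t_c$ these relations follow their stationary solution,
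\begin{equation}
\eta_\sigma=2\pi I_\sigma=-\sigma k\dot D\,\frac{W}{1-W}.
\end{equation}
This has the form of Landauer's formula~\cite{Landauer}. The absorbed power in one $k_z$ sector is
\begin{equation}
-\sum_\sigma\sigma k\dot D\,I_\sigma=\frac{k^2\dot D^2}{\pi}\,(e^w-1).
\end{equation}
Thus $w$ is replaced by $e^w-1$ in Eq.~(\ref{gamma}). For small $w$ this reproduces the result obtained from the wave functions.

In the collision, $w\simeq w_0(d)\exp(-2u/\ell-dk_z^2/\ell\kF^2)$. Expand $e^w-1$ in powers $w^p$. Relative to $p=1$, the integral over $u$ gains a factor $p^{-5/2}$ and the integral over $k_z$ a factor $p^{-1/2}$. For $w_0$ up to order one,
\begin{equation}
\left.\ln\frac{d_i}{d_f}\right|_{\rm tun}\simeq
\frac94\left(\frac\ell d\right)^3\sum_{p\ge1}\frac{w_0(d)^p}{p!\,p^3}.
\end{equation}

\end{document}
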